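\documentclass[11pt,letterpaper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sH}{\mathsf H}
\newcommand{\dd}{\mathfrak d}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Gevrey-class-$3/2$ well-posedness of the nonlinear triple-deck system with reversed flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

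\begin{document}
\maketitle

\begin{abstract}
\noindent
The triple-deck system is the classical asymptotic model of boundary-layer separation. Its Cauchy problem has been solved for analytic data. In lower regularity, well-posedness is known for the linearisation around concave shear flows, which are never separated. We prove that the nonlinear system is locally well-posed for large data that are Gevrey class $3/2$ in the horizontal direction. The data need be neither monotone nor concave, and they may contain separation bubbles. Besides compatibility and non-degeneracy conditions, we only assume that the inviscid dispersion function has no zeros.
\end{abstract}

\section{Introduction}

We study the Cauchy problem for the unsteady triple-deck system
\begin{equation}\label{TD}
\left\{
\begin{alignedat}{2}
&\partial_t u+u\partial_x u+v\partial_y u-\partial_y^2u=-\cM A,\qquad &&(0,T)\times\T\times\R_+,\\
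&\partial_xu+\partial_yv=0, &&(0,T)\times\T\times\R_+,\\
&(u,v)|_{y=0}=0,\qquad \lim_{y\to\infty}(u-y)=A,\qquad &&(0,T)\times\T,\\
&u|_{t=0}=u_{\rm in}, &&\T\times\R_+.
\end{alignedat}\right.
\end{equation}
The unknowns are the velocity $(u,v)$ and the displacement $A=A(t,x)$. The pressure gradient $\partial_xp=\cM A$ is given by a Fourier multiplier, whose symbol $\mu$ satisfies
\begin{equation}\label{mu}
\mu(-k)=\overline{\mu(k)},\qquad \re\mu(k)\ge0,\qquad C^{-1}k^2\le|\mu(k)|\le C|k|^{r}\qquad(k\in\mathbb Z)
\end{equation}
for some $C,r>0$. The main example is the subsonic law $p=|\partial_x|A$. The supersonic law $p=-\partial_xA$ and the jet law $p=-\partial_x^2A$ are also covered. We solve \eqref{TD} below analytic regularity in the regime for which it was designed, where the wall shear $\partial_yu|_{y=0}$ changes sign. The precise statement is in Section~\ref{sec:statement}. We first describe what is known.

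\subsection{The triple deck and the barrier of analyticity}

In the Prandtl equations the pressure is prescribed. They are well-posed in Gevrey class $2$ without any structural assumption \cite{DGV19}, and an instability at critical points of the velocity stands in the way of larger classes \cite{GVD}. In the triple deck the pressure reacts to the displacement of the layer. This feedback allows a description of separation, but it costs two horizontal derivatives.

Iyer and Vicol \cite{IV} split the subsonic system into a Prandtl-type equation and a Benjamin--Ono equation for $A$, and proved local well-posedness for analytic data. Dietert and G\'erard-Varet \cite{DGV22} asked whether analyticity can be relaxed, and showed that in general it cannot. They associate with a monotone shear flow $U(y)$ the dispersion function
\begin{equation}\label{P}
P_U(c):=c\int_0^\infty\frac{dy}{(U(y)-c)^2},\qquad \im c>0,
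\end{equation}
and exhibit flows for which a zero of $P_U$ produces modes growing at a rate proportional to the frequency. The same integral governs the formal theories of Rayleigh instability and break-up in interacting layers \cite{TC,Smith}. What remains open is whether the nonlinear system can be solved below analyticity when this instability is absent.

\subsection{Concavity and separation}

The closest result is due to G\'erard-Varet, Iyer and Maekawa \cite{GIM}. They prove that the \emph{linearisation} of \eqref{TD} around a strictly concave shear flow is well-posed in Gevrey class $3/2$. Concavity plays a similar role for the hydrostatic Navier--Stokes equations \cite{GMV,WW} and for the inviscid limit \cite{GMM}.

For \eqref{TD}, concavity has two drawbacks. A concave profile with $U'(\infty)=1$ satisfies $U'\ge1$, so it is far from separation. Moreover, smooth solutions satisfy $\partial_y^2u|_{y=0}=\cM A$, which has zero mean in $x$. Hence none of them is strictly concave up to the wall, and a nonlinear theory cannot rest on this sign. There are recent results on the steady system \cite{IM,DWWZ}. For the unsteady one, we know of no nonlinear well-posedness result below analyticity, and of no such result with reversed flow even at the linear level.

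\subsection{Auxiliary unknowns and Volterra kernels}\label{sec:idea}

The heuristic behind our Gevrey index draws on the work of De Anna, Kortum and Scrobogna \cite{DKS} on the linearised hyperbolic Prandtl equations, which combines two steps. Following \cite{DGV19}, they first introduce an unknown $\psi$ by inverting the principal operator on the stream function. This cancels the term $vU'$ and does not use monotonicity. They then place the remaining loss of derivatives behind a Volterra kernel and apply a weighted Gronwall inequality \cite[Lemma 2.1]{DKS}: for non-negative $f$ and non-negative, non-decreasing $g$,
\begin{equation}\label{gronwall}
f(t)\le g(t)+\frac{\lambda^3}{2}\int_0^t(t-s)^2f(s)\,ds
\quad\Longrightarrow\quad
f(t)\le g(t)\Big(1+\frac{(\lambda t)^3}{6}\Big)e^{\lambda t}.
\end{equation}
In their problem $\lambda^3\sim|k|$, which gives Gevrey class $3$.

Heuristically, the two steps apply to \eqref{TD} as follows. The unknown $\psi$ shows that the inviscid dynamics loses no derivative, even for non-monotone flows. Viscosity brings two losses back. In the bulk, $\partial_y^2$ acting on $e^{-ikU(y)(t-s)}$ produces the kernel $k^2(t-s)^2$. At the wall, a slip velocity $M$ creates a heat layer that carries the flux $\int_0^t(\pi(t-s))^{-1/2}M(s)\,ds$. The horizontal derivative of this flux drives $M$, so that
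\[
|M(t)|\le g(t)+C|k|\int_0^t(t-s)^{1/2}|M(s)|\,ds .
\]
One iteration turns this kernel into $k^2(t-s)^2$ as well. Thus \eqref{gronwall}, with $\lambda^3\sim k^2$, predicts the growth $e^{C|k|^{2/3}t}$, that is, Gevrey class $3/2$.

\subsection{Preliminaries and statement of the main result}\label{sec:statement}

We write $\jy=(1+y^2)^{1/2}$ and denote Fourier coefficients in $x$ by $g_k$.

\begin{definition}
For $\rho>0$, the space $\cG_\rho$ consists of the functions $g$ on $\T\times\R_+$ with
\[
\|g\|_\rho^2:=\sum_{k\in\mathbb Z}\int_0^\infty\langle k\rangle^{16}\jy^{16}e^{2\rho(|k|^{2/3}+y^2)}|g_k(y)|^2\,dy<\infty .
\]
We say that $g\in\cG^n_\rho$ if $\partial_y^jg\in\cG_\rho$ for all $j\le n$. For functions of $x$ alone, the variable $y$ is dropped from the norm.
\end{definition}

\begin{definition}\label{def:adm}
A \emph{profile} is a real function $U$ with $U(0)=0$ and $\jy^4(U'-1)\in H^2(\R_+)$. The distance between two profiles is $\|\jy^4(U'-V')\|_{H^2}$. A profile is \emph{admissible} if:
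\begin{enumerate}
\item[(i)] $U''\ne0$ at every critical point of $U$ in $[0,\infty)$;
\item[(ii)] $U$ is injective on the set formed by $y=0$ and the critical points;
\item[(iii)] $P_U(c)\neq0$ whenever $\im c\ge0$ and $c$ is not a critical value of $U$.
\end{enumerate}
\end{definition}

\noindent
In (iii), $P_U$ is extended to the real axis by continuity, see \eqref{Pformula} below. The wall itself may be a critical point, as it is at separation and reattachment.

Set $\Omega=\partial_yu-1$, so that $u=y+\int_0^y\Omega$, $v=-\int_0^y\partial_xu$ and $A=\int_0^\infty\Omega\,dy$. The initial value of $\partial_t\Omega$ is $\Omega_1:=\partial_y^2\Omega_{\rm in}-u_{\rm in}\partial_x\Omega_{\rm in}-v_{\rm in}\partial_y\Omega_{\rm in}$. We call a datum \emph{compatible} if $u_{\rm in}|_{y=0}=0$ and
\begin{equation}\label{compat}
\partial_y\Omega_{\rm in}|_{y=0}=\cM\int_0^\infty\Omega_{\rm in}\,dy,\qquad
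\partial_y\Omega_1|_{y=0}=\cM\int_0^\infty\Omega_1\,dy .
\end{equation}
These are the identity $\partial_y^2u|_{y=0}=\partial_xp$ and its time derivative at $t=0$.

\begin{theorem}\label{main}
Assume \eqref{mu}. Let $u_{\rm in}$ be a compatible datum with $\Omega_{\rm in}\in\cG^6_\sigma$ for some $\sigma>0$, and suppose that $u_{\rm in}(x,\cdot)$ is admissible for every $x\in\T$. Then there exist $T,\rho>0$ and a solution of \eqref{TD} with
\begin{equation}\label{class}
\Omega\in H^2(0,T;\cG^1_\rho)\cap H^1(0,T;\cG^2_\rho).
\end{equation}
It is unique among the solutions that satisfy \eqref{class} for some positive radius. The same $T$ and $\rho$ work for all compatible data in a $\cG^6_\sigma$-neighbourhood of $\Omega_{\rm in}$, and any two of the corresponding solutions satisfy
\begin{equation}\label{lip}
\sup_{0\le t\le T}\|\Omega(t)-\Omega^*(t)\|_\rho\le C\|\Omega_{\rm in}-\Omega^*_{\rm in}\|_{\cG^2_\sigma}.
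\end{equation}
\end{theorem}

\noindent
No smallness is required, and the solutions are classical. In Section~\ref{sec:conclusion} we show that all strictly convex profiles are admissible, whatever the sign of $U'(0)$. We also construct data with a separation bubble that satisfy every hypothesis of the theorem.

\subsection{Novelty and implications}

Theorem~\ref{main} passes the analytic barrier of \cite{IV} for the nonlinear system. It reaches the Gevrey index of the linear theory \cite{GIM} without concavity and without monotonicity. (We work with periodic $x$ and Gaussian decay, whereas \cite{GIM} treats $x\in\R$ and polynomial decay.) By \cite{DGV22}, condition (iii) cannot simply be removed, already at the linear level.

Besides \cite{DKS,DGV19}, we borrow several known devices. The separate equation for $A$ is from \cite{IV}, and the splitting of the vorticity into a bulk part and a wall part is from \cite{GMV,GMM,GIM}. Near critical points we use Rayleigh's weight $1/U''$, as is done globally for the hydrostatic Euler equations \cite{MW}. Resolvent bounds for the Rayleigh operator around non-monotone flows were studied in \cite{WZZ}, and the passage from resolvent bounds to Gevrey estimates goes back to \cite{Bron}. The new ingredients are a resolvent bound that stays uniform through separation, a change of unknowns that decouples $A$ from the vorticity, and an estimate of the wall layer that needs no information on the pressure.

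\section{Proof of Theorem \ref{main}}

We prove an estimate for the linearisation around an arbitrary Gevrey flow, with a finite loss of derivatives, and then run a Newton scheme. The coefficients depend on $x$, so the Fourier modes are coupled and \eqref{gronwall} cannot be applied mode by mode. We use weighted $L^2$ estimates instead, which have a similar effect. After multiplication by $e^{-\gamma t}$, a kernel $(t-s)^{a-1}$ has operator norm $O(\gamma^{-a})$ on $L^2$. With $\gamma\sim\beta|k|^{2/3}$, the two kernels of Section~\ref{sec:idea} therefore become small when $\beta$ is large. The proof is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:lin} sets up the linear problem and states the two main propositions.
\item Section~\ref{sec:weights} collects the weighted energy estimates.
\item Section~\ref{sec:newton} deduces Theorem~\ref{main} from the two propositions.
\item Sections~\ref{sec:psi} and~\ref{sec:freeze} treat the inviscid dynamics by means of $\psi$.
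\item Section~\ref{sec:wall} proves the Volterra estimate for the wall layer, and Section~\ref{sec:close} closes the linear estimate.
\end{itemize}

\subsection{The vorticity formulation}\label{sec:lin}

In the class \eqref{class}, System \eqref{TD} is equivalent to
\begin{equation}\label{vort}
\mathcal N(\Omega):=\Omega_t+u\Omega_x+v\Omega_y-\Omega_{yy}=0,\qquad
\Omega_y|_{y=0}=\cM\int_0^\infty\Omega\,dy .
\end{equation}
Indeed, \eqref{vort} says that the residual of the momentum equation is independent of $y$ and vanishes at the wall.

Fix a real background $\Omega$, not necessarily a solution, with velocity $(u,v)$ and displacement $\bar A=\int_0^\infty\Omega\,dy$. For $\varepsilon\in[0,1]$, let $\dd$ and $\cM_\varepsilon$ have the symbols $ik(1-\varepsilon|k|)_+$ and $\mu(k)(1-\varepsilon|k|)_+$. Put
\[
\mathcal Lh:=h_t+u\,\dd h+vh_y-h_{yy},\qquad \cK h(y):=\int_0^\infty\min(y,\xi)h(\xi)\,d\xi ,
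\]
and consider the problem
\begin{equation}\label{lin}
\left\{
\begin{aligned}
&\mathcal Lg=\Omega_y\,\dd\Phi-\Omega_x\Phi_y+F,\qquad \Phi=yA-\cK g,\qquad A=\int_0^\infty g\,dy,\\
&g_y|_{y=0}=\cM_\varepsilon A+G,\qquad g|_{t=0}=0 .
\end{aligned}\right.
\end{equation}
Here $\Phi=\int_0^y\int_0^{y'}g$ is the stream function. For $\varepsilon=0$, \eqref{lin} is the linearisation of \eqref{vort}. Positive values of $\varepsilon$ serve only to construct solutions. Integrating in $y$, and using $v_y=-u_x$ and $u+\int_y^\infty\Omega=y+\bar A$, we find
\begin{equation}\label{Aeq}
A_t+\cM_\varepsilon A+\bar A\,\dd A+\bar A_xA+\dd\int_0^\infty yg\,dy=\int_0^\infty F\,dy-G .
\end{equation}

The inviscid part of \eqref{lin} involves the Rayleigh operator of a profile $V$,
\[
\cA_Vh:=Vh+V''\cK h\qquad\text{on}\qquad \sH:=L^2(\R_+,\jy^6dy),
\]
with domain $\{h\in\sH: yh\in\sH\}$.

\begin{prop}\label{prop:res}
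Let $U$ be admissible. There is $K>0$ such that all profiles $V$ close to $U$ satisfy
\begin{equation}\label{kreiss}
\|(\cA_V-c)^{-1}\|_{\sH\to\sH}\le\frac{K}{|\im c|}\qquad\text{for all }c\in\mathbb C\setminus\R .
\end{equation}
\end{prop}

Given $\beta\ge1$ and $T\le1$, let $\|h\|_{L^p_\rho}$ be the $L^p(0,T)$-norm of $t\mapsto\|h(t)\|_{\rho-\beta t}$, and set
\begin{align*}
\|g\|_{\cX_\rho}&:=\sum_{i\le2,\,j\le1}\|\partial_t^i\partial_y^jg\|_{L^2_\rho}+\sum_{i\le1}\|\partial_t^ig_{yy}\|_{L^2_\rho}+\sum_{i,j\le1}\|\partial_t^i\partial_y^jg\|_{L^\infty_\rho}+\|g_{yy}\|_{L^\infty_\rho},\\
\|(F,G)\|_{\cY_\rho}&:=\sum_{i\le2}\big(\|\partial_t^iF\|_{L^2_\rho}+\|\partial_t^iG\|_{L^2_\rho}\big).
\end{align*}
Two facts are used throughout. A polynomial factor in $k$ and $y$ is absorbed by lowering the radius by $\delta$, at the cost of a constant $C\delta^{-\nu}$; the exponent $\nu$ may change from line to line. Also, $\|h\|_{L^\infty_\rho}\le\|h_t\|_{L^2_\rho}$ if $h|_{t=0}=0$, because the weights decrease in time.

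Our standing assumption on the background is
\begin{equation}\label{H}
\frac1K\le\rho\le1,\qquad T\le\frac{\rho}{4\beta},\qquad \|\Omega\|_{\cX_\rho}\le K,\qquad
\text{\eqref{kreiss} holds for all }V=u(t,x,\cdot).
\end{equation}

\begin{prop}\label{prop:main}
For every $K\ge1$ there are $\beta,C,\nu\geq 1$ with the following property. Assume \eqref{H}, and let $\varepsilon\in[0,1]$ and $\rho/2\le\rho_1<\rho_2\le\rho$. If $g$ is a weak solution of \eqref{lin} with $g\in L^\infty_\tau$ and $g_y\in L^2_\tau$ for all $\tau<\rho_2$, then
\[
\|g\|_{L^\infty_{\rho_1}}+\|g_y\|_{L^2_{\rho_1}}\le C(\rho_2-\rho_1)^{-\nu}\big(\|F\|_{L^2_{\rho_2}}+\|G\|_{L^2_{\rho_2}}\big).
\]
\end{prop}

\noindent
The proofs are postponed to Sections~\ref{sec:psi}--\ref{sec:close}.

\subsection{Gevrey weights}\label{sec:weights}

Assume \eqref{H} and fix $\tau\in[\rho/2,\rho)$. We define
\[
D:=(\beta^2-\partial_x^2)^{1/2},\qquad \gamma:=\beta D^{2/3},\qquad \Lambda:=e^{(\tau-\beta t)D^{2/3}},\qquad m:=e^{(\tau-\beta t)y^2},\qquad \tilde h:=\Lambda h .
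\]
Then $\Lambda\partial_t=(\partial_t+\gamma)\Lambda$, $m_t=-\beta y^2m$, and, as Fourier multipliers,
\begin{equation}\label{sizes}
\gamma\ge\beta^{5/3},\qquad D^{2/3}=\beta^{-1}\gamma,\qquad |\dd|\le D=\beta^{-3/2}\gamma^{3/2}.
\end{equation}
The symbol of $\Lambda$ agrees with $e^{(\tau-\beta t)|k|^{2/3}}$ up to a factor between $1$ and $e^{\beta^{2/3}}$.

We write $\|\cdot\|$ for the $L^2$-norm in space and $\nn{\cdot}$ for the $L^2$-norm in space and time. A subscript $\sH$ adds the weight $\jy^3$. In the linear estimates, constants in $\lesssim$ depend only on $K$ and $\mu$, never on $\beta$ or $\varepsilon$, and $\beta$ is taken large in terms of them. Note that $\jy^4\lesssim m$.

\begin{lemma}\label{lem:comm}
Let $a(x)$ take values in the bounded operators between two Hilbert spaces, let $\theta\in[0,1]$, and put $|a|:=\sum_j\langle j\rangle^4e^{\theta|j|^{2/3}}\|a_j\|$. For $E=e^{\theta D^{2/3}}$ and $|s|,|s'|\le1$,
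\[
\|D^sE(ah)\|\lesssim|a|\,\|D^sEh\|,\qquad
\|D^{s'}[D^sE,a]h\|\lesssim|a|\,\|D^{s+s'-1/3}Eh\|,\qquad
\|[\dd,a]h\|\lesssim|a|\,\|h\| .
\]
\end{lemma}

\begin{proof}
Let $j=k-l$. Then $D(k)/D(l)$ and its inverse are at most $1+|j|$, and
\[
|D(k)^{2/3}-D(l)^{2/3}|\le\min\{|j|^{2/3},|j|D(l)^{-1/3}\}.
\]
Hence
\[
D(k)^{s'}\big|D(k)^sE(k)-D(l)^sE(l)\big|\lesssim\langle j\rangle^4e^{\theta|j|^{2/3}}D(l)^{s+s'-1/3}E(l).
\]
Young's inequality for convolutions gives the second bound, and the first one follows from it. The third holds because the symbol of $\dd$ is $1$-Lipschitz.
\end{proof}

By \eqref{H}, the following coefficients satisfy $|a|\lesssim1$ with $\theta=\tau-\beta t$, uniformly in $t$:
\begin{itemize}
\item $u-y$, $u_y$, $u_t$, $u_x$, $u_x/y$, $v/y$ and $v/y^2$, measured in $L^\infty_y$;
\item $\jy^4m\,\Omega_x$ and $\jy^4m\,\Omega_y$, measured in $L^2_y\cap L^\infty_y$;
\item $\jy^4m\,\Omega_{yy}$ and $\jy^4m\,\Omega_{ty}$, measured in $L^2_y$.
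\end{itemize}
Since $y\,\dd$ is skew-adjoint, Lemma~\ref{lem:comm} with $s'=-1/3$ gives, for $|s|\le3/2$ and with any weight in $y$,
\begin{equation}\label{transport}
\big|\re\langle\gamma^s\Lambda(u\,\dd h),\gamma^s\tilde h\rangle\big|\lesssim\beta^{-1}\|\gamma^{s+1/2}\tilde h\|^2 .
\end{equation}

\begin{lemma}\label{lem:energy}
Let $s\in\{-1/2,0\}$. The problem $\mathcal Lh=R$, $h_y|_{y=0}=R_0$, $h|_{t=0}=0$ has a unique solution with
\[
\sup_t\|\gamma^sm\tilde h\|+\nn{\gamma^{s+1/2}m\tilde h}+\nn{\gamma^sm\tilde h_y}\lesssim\nn{\gamma^{s-1/2}m\tilde R}+\nn{\gamma^s\tilde R_0}.
\]
If $R_0=0$, then $h_{yy}\in L^2_{\tau'}$ for every $\tau'<\tau$.
\end{lemma}

\begin{proof}
Apply $\Lambda$ and test with $\gamma^{2s}m^2\tilde h$. This produces the positive terms
\[
\|\gamma^{s+1/2}m\tilde h\|^2+\beta\|\gamma^sym\tilde h\|^2+\|\gamma^sm\tilde h_y\|^2 .
\]
The term $vh_y$, and the term in which $\partial_y$ falls on $m^2$, are bounded by $C\|\gamma^sm\tilde h_y\|\,\|\gamma^sym\tilde h\|$. They are absorbed for large $\beta$, and so is the transport term, by \eqref{transport}. The boundary term is handled by the trace inequality. Existence follows by truncating in $k$ and $y$ and passing to the limit. The last assertion is the $H^2$-regularity of the Neumann heat equation, with $u\,\dd h+vh_y$ treated as a source at a smaller radius.
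\end{proof}

\subsection{Transferring Gevrey $3/2$ to the nonlinear system}\label{sec:newton}

We assume Propositions~\ref{prop:res} and~\ref{prop:main} for the moment.

\begin{lemma}\label{lem:solve}
Assume \eqref{H}, with $\beta$ as in Proposition~\ref{prop:main}. Let $(F,G)\in\cY_\rho$ vanish at $t=0$ together with its first time derivative. For $0<\delta\le\rho/2$, Problem \eqref{lin} with $\varepsilon=0$ has a solution with $g=g_t=0$ at $t=0$ and
\[
\|g\|_{\cX_{\rho-\delta}}\le C\delta^{-\nu}\|(F,G)\|_{\cY_\rho}.
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$, the terms $\Omega_y\dd\Phi-\Omega_x\Phi_y$ and $\cM_\varepsilon A$ are bounded at each time by $C_\varepsilon\|m\tilde g\|$. Lemma~\ref{lem:energy} and a Picard iteration thus give a solution at every radius below $\rho$.

The derivatives $g_t$ and $g_{tt}$ solve \eqref{lin} with zero initial data. Their sources are the time derivatives of $(F,G)$, plus the terms in which time derivatives fall on the coefficients. Each such term is the product of an $L^\infty_t$ factor and an $L^2_t$ factor. Up to polynomial weights, one factor is controlled by $\|\Omega\|_{\cX_\rho}$, and the other by the $L^2_tH^1_y$-norms of the time derivatives of $g$ of lower order. There is one exception, $v_{tt}g_y$ and its analogues without time derivatives on $g$, where we use $\|g_y\|_{L^\infty}\le\|g_{ty}\|_{L^2}$; this norm is available from the estimate of $g_t$.

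Three applications of Proposition~\ref{prop:main}, at decreasing radii, therefore bound $\partial_t^i\partial_y^jg$ for $i\le2$ and $j\le1$. The equation then bounds $g_{yy}$ and $g_{tyy}$, and the $L^\infty_t$-norms follow by integration in time. All bounds are uniform in $\varepsilon$, so we may pass to a weak limit as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The profiles $u_{\rm in}(x,\cdot)$ form a compact set. By Proposition~\ref{prop:res}, there are $r_0,K_0>0$ such that \eqref{kreiss} holds with the constant $K_0$ for every profile within distance $r_0$ of this set.

\smallskip\noindent\emph{Existence.}
Let $\rho_*=\min\{\sigma,1\}/2$. Let $\Omega_2$ be the value of $\partial_t^2\Omega$ at $t=0$ computed from \eqref{vort}; it lies in $\cG^2_{\sigma'}$ for every $\sigma'<\sigma$. Put
\[
\Omega^{0}:=\Omega_{\rm in}+t\Omega_1+\tfrac12t^2\Omega_2,\qquad F^0:=-\mathcal N(\Omega^0),\qquad G^0:=\cM\int_0^\infty\Omega^0dy-\Omega^0_y|_{y=0}.
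\]
By construction and by \eqref{compat}, $F^0$ and $G^0$ are polynomials in $t$ divisible by $t^2$. Hence $\|(F^0,G^0)\|_{\cY_{\rho_*}}\le CT^{1/2}$. Choose $K\ge K_0+2/\rho_*$ such that $\|\Omega^0\|_{\cX_{\rho_*}}\le K-1$ for all $\beta\ge1$ and $T\le1$. Then fix $\beta$ by Proposition~\ref{prop:main}, and let $T\le\rho_*/(8\beta)$.

Set $\delta_n=2^{-n-3}\rho_*$, $\rho^0=\rho_*$ and $\rho^{n+1}=\rho^n-2\delta_n$, so that $\rho^n\ge\rho_*/2$. Suppose that $\Omega^n$ satisfies \eqref{H} at the radius $\rho^n$. Let $g^n$ be the solution given by Lemma~\ref{lem:solve} for the background $\Omega^n$ and the sources $(F^n,G^n)$, and put $\Omega^{n+1}=\Omega^n+g^n$. The operator $\mathcal N$ is quadratic and the boundary condition is linear, so the new residuals are
\[
F^{n+1}=-\mathcal N(\Omega^{n+1})=\Phi^n_xg^n_y-\Phi^n_yg^n_x,\qquad G^{n+1}=0 .
\]
They vanish at $t=0$ together with their first time derivatives. Write $e_n=\|(F^n,G^n)\|_{\cY_{\rho^n}}$. The algebra property of the Gevrey norm in $x$ and the Leibniz rule give
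\[
\|g^n\|_{\cX_{\rho^n-\delta_n}}\le C2^{\nu n}e_n,\qquad e_{n+1}\le C2^{\nu n}e_n^2 ,
\]
with $C$ independent of $n$ and $T$. If $T$ is small, then so is $e_0$. By induction $e_n$ decays doubly exponentially, and $\sum_n\|g^n\|_{\cX_{\rho^n-\delta_n}}\le Ce_0$.

In particular $\|\Omega^n\|_{\cX_{\rho^n}}\le K$, and the profile of $\Omega^n$ at $(t,x)$ stays within $r_0/2$ of $u_{\rm in}(x,\cdot)$. So \eqref{H} holds at every step. The sequence converges in $\cX_{\rho_*/2}$ to a solution of \eqref{vort}, which satisfies \eqref{class} with $\rho=\rho_*/8$. All constants are uniform for data near $\Omega_{\rm in}$.

\smallskip\noindent\emph{Stability and uniqueness.}
Since $\mathcal N$ is quadratic, the difference of two solutions $\Omega,\Omega^*$ solves exactly the linearisation around $(\Omega+\Omega^*)/2$. For the solutions just constructed, this background satisfies \eqref{H} at the radius $\rho_*/2$. After subtracting its initial value, the difference solves \eqref{lin} with sources bounded in $L^2_{3\rho_*/8}$ by $C\|\Omega_{\rm in}-\Omega_{\rm in}^*\|_{\cG^2_\sigma}$. Proposition~\ref{prop:main} with $\rho_1=\rho_*/4$ yields \eqref{lip}.

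Finally, let $\Omega^*$ be any solution in the class \eqref{class} with the same datum as $\Omega$. Let $[0,t_0]$ be the largest interval on which they agree. If $t_0<T$, their mean satisfies \eqref{H}, for some $K$, on a short interval starting at $t_0$. By Proposition~\ref{prop:main} they agree there too, a contradiction.
\end{proof}

\subsection{The auxiliary unknown $\psi$ and the proof of Proposition~\ref{prop:res}}\label{sec:psi}

In this section constants depend on $U$. By conjugation we may assume that $\delta:=\im c>0$. The operator $V''\cK$ is bounded on $\sH$, so a Neumann series proves \eqref{kreiss} when $\delta$ exceeds some $\delta_0$. For $\delta\le\delta_0$ it suffices to prove the a priori bound, since invertibility then follows by continuity in $c$.

\smallskip\noindent\emph{Step 1: cancellation.}
Let $(\cA_V-c)h=f$ and $\phi=-\cK h$. Then $\phi''=h$, $\phi(0)=0$, and
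\begin{equation}\label{rayleigh}
(V-c)\phi''-V''\phi=f .
\end{equation}
As in \cite{DGV19,DKS}, we invert the transport operator on the stream function and set $\psi:=\phi/(V-c)$. The function $H:=(V-c)\phi'-V'\phi$ satisfies $H'=f$. Thus, for some constant $q$,
\begin{equation}\label{psi}
h=\frac f{V-c}+V''\psi,\qquad \psi'=\frac{H}{(V-c)^2},\qquad H=q-\int_y^\infty f,\qquad \psi(0)=\psi(\infty)=0 .
\end{equation}
Put $N:=|q|+\delta^{-1/2}\|f\|_\sH$, so that $\|H\|_{L^\infty}+\|H'\|_{L^2}\lesssim N$. It is enough to prove
\begin{equation}\label{goal}
|q|\lesssim\delta^{-1/2}\|f\|_\sH,\qquad \|h\|_\sH\lesssim\delta^{-1/2}N .
\end{equation}

Call an interval \emph{regular} if it is a union of boundedly many pieces of two kinds: pieces on which $|V'|\gtrsim1$, and bounded pieces on which $|V-c|\gtrsim1$. We also require $|V-c|\gtrsim1$ at the junctions. On a piece of the first kind, $\int|V-c|^{-2}dy\lesssim\delta^{-1}$ and
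\[
\int\frac{H\,dy}{(V-c)^2}=\Big[\frac{-H}{V'(V-c)}\Big]+\int\Big(\frac f{V'}-\frac{HV''}{V'^2}\Big)\frac{dy}{V-c}.
\]
By the Cauchy--Schwarz inequality, a regular interval $(a,b)$, with $b\le\infty$, therefore satisfies
\begin{equation}\label{R1}
|\psi(b)-\psi(a)|\lesssim N\big(\delta^{-1/2}+|V(a)-c|^{-1}+|V(b)-c|^{-1}\big).
\end{equation}
If $|V-c|\gtrsim1$ at both ends, this improves to
\begin{equation}\label{R2}
|\psi(b)-\psi(a)|\lesssim N .
\end{equation}
Indeed, the term with $f$ is $O(\delta^{-1/2}\|f\|_\sH)$. In the variable $\eta=V(y)$, the term with $HV''$ is the Cauchy integral of a function of $H^1$-norm $O(N)$, evaluated away from the endpoints. It is $O(N)$ because the Cauchy transform maps $H^1(\R)$ into bounded functions on the closed half-plane.

Since $\jy^3V''\in L^2\cap L^\infty$, \eqref{psi} and \eqref{R1} have the following consequence:
\begin{equation}\label{R3}
\|\jy^3h\|_{L^2(J)}\lesssim\delta^{-1/2}N
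\end{equation}
whenever $J$ is regular and either unbounded, or of the form $(0,a)$ with $|c|\gtrsim1$.

\smallskip\noindent\emph{Step 2: $c$ near a critical value.}
By (i), $U$ has finitely many critical points. Let $y_0$ be one of them. Suppose that $|c-U(y_0)|\le\kappa$ and that $V$ is within distance $\kappa$ of $U$. The constants in this step are independent of the small number $\kappa$.

Fix an interval $I=[a,b]$ around $y_0$ on which $|U''|\gtrsim1$. We take $a=0$ if $y_0=0$, and $0<a<y_0$ otherwise. By (ii), for small $\kappa$ the intervals $(b,\infty)$ and, if $a>0$, $(0,a)$ are regular, and $|V-c|\gtrsim1$ at their ends. Hence \eqref{R3} bounds $h$ outside $I$. Moreover, \eqref{R2} and \eqref{psi} give $|\phi\,\phi'|\lesssim N^2$ at both ends of $I$; if $a=0$ we just use $\phi(0)=0$.

Multiplying \eqref{rayleigh} by $\bar h/V''$ and integrating over $I$, we obtain
\begin{equation}\label{rayid}
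\int_I\frac{V-c}{V''}|h|^2+\int_I|\phi'|^2=\big[\phi\,\overline{\phi'}\big]_a^b+\int_I\frac{f\bar h}{V''}.
\end{equation}
Let $\Delta:=\min_I|V-c|\ge\delta$, attained at $y_*$. If $\re c\in V(I)$, then $\Delta=\delta$ and we take the imaginary part of \eqref{rayid}. Otherwise $(V-\re c)/V''>0$ on $I$, because $c$ is close to the extremal value of $U$, and we use the real part as well. In both cases $\Delta\|h\|_{L^2(I)}^2\lesssim N^2+\|f\|_\sH\|h\|_{L^2(I)}$, whence
\begin{equation}\label{hI}
\|h\|_{L^2(I)}\lesssim\Delta^{-1/2}N .
\end{equation}
This proves the second half of \eqref{goal}.

To bound $q$, put $\varrho:=|V'(y_*)|+\Delta^{1/2}$ and $\ell:=\Delta/\varrho\le\Delta^{1/2}$. We have $\Delta\lesssim\kappa$, so $|U(y_*)-U(y_0)|\lesssim\kappa$ and $\varrho\lesssim\kappa^{1/2}$. Let $J\subset I$ be an interval of length $\ell$ containing $y_*$. By Taylor's formula $|V-c|\lesssim\Delta$ on $J$. Hence \eqref{rayleigh} and \eqref{hI} give
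\[
\|\phi\|_{L^2(J)}\lesssim\Delta^{1/2}N,\qquad \|\phi''\|_{L^2(J)}\lesssim\Delta^{-1/2}N .
\]
By the Sobolev inequality on $J$, and since $\ell^2\le\Delta$,
\[
|\phi(y_*)|+\ell|\phi'(y_*)|\lesssim\ell^{-1/2}\|\phi\|_{L^2(J)}+\ell^{3/2}\|\phi''\|_{L^2(J)}\lesssim\varrho^{1/2}N .
\]
Therefore $|H(y_*)|\le\Delta|\phi'(y_*)|+\varrho|\phi(y_*)|\lesssim\varrho^{3/2}N$, and $|q|\lesssim\kappa^{3/4}N+\|f\|_\sH$. We fix $\kappa$ so small that the first term can be absorbed, for every critical point. This proves \eqref{goal}.

\smallskip\noindent\emph{Step 3: the remaining values of $c$.}
Now let $c$ be at distance at least $\kappa$ from all critical values of $U$. If $V$ is close enough to $U$, the whole half-line is regular, so \eqref{R3} gives the second half of \eqref{goal}.

Choose a smooth $\chi$ that vanishes near the critical points, with $1-\chi$ supported in small neighbourhoods of them on which $|V-c|\ge\kappa/2$. Let $B$ be either $1$ or $\int_y^\infty f$. An integration by parts and the identity $c/(V-c)=V/(V-c)-1$ give
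\begin{equation}\label{Pformula}
c\int_0^\infty\frac{B\,dy}{(V-c)^2}=-B(\infty)+\int_0^\infty V\Big(\frac{\chi B}{V'}\Big)'\frac{dy}{V-c}+c\int_0^\infty\frac{(1-\chi)B}{(V-c)^2}\,dy .
\end{equation}
Take first $B=1$. Since $V(0)=0$, the middle term is, in the variable $\eta=V(y)$, the Cauchy integral of a function in $H^1(\R)$ that depends continuously on $V$. Thus, on the set of $c$ under consideration, $P_V$ is continuous up to the real axis, tends to $-1$ at infinity, and converges uniformly to $P_U$ as $V\to U$. By (iii), $|P_V(c)|\gtrsim1$ for $V$ near $U$.

For $B=\int_y^\infty f$, the Cauchy--Schwarz inequality bounds \eqref{Pformula} by $C\delta^{-1/2}\|f\|_\sH$. By \eqref{psi}, this quantity equals $qP_V(c)$. This proves \eqref{goal} and the proposition.\qed

\subsection{Freezing the coefficients}\label{sec:freeze}

We return to the notation of Section~\ref{sec:weights} and write $\cA=\cA_{u(t,x,\cdot)}$. The operator $\cA-y$ is bounded on $\sH$, Lipschitz in $(t,x)$, and satisfies the assumptions of Lemma~\ref{lem:comm}. In Gevrey class $3/2$ there is enough room to use \eqref{kreiss} directly, without a symmetriser.

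\begin{lemma}\label{lem:freeze}
Let $\mathcal P=\partial_t+\gamma+\cA\,\dd$. If $\zeta$ is smooth in $x$, $y\zeta$ takes values in $\sH$, and $\zeta|_{t=0}=0$, then
\[
\nn{\gamma^{1/2}\zeta}_\sH\lesssim\nn{\gamma^{-1/2}\mathcal P\zeta}_\sH+\beta^{-1/2}\nn{y\zeta}_\sH .
\]
\end{lemma}

\begin{proof}
We omit the subscript $\sH$ and extend $\cA$ as a constant in time outside $[0,T]$. Let $\mathcal P_0$ be the operator with $\cA$ frozen at $\cA_0=\cA(t_0,x_0)$. By \eqref{kreiss}, on each Fourier mode the operator $\lambda+\gamma+\cA_0\dd$ has an inverse of norm at most $K/\gamma$, for $\re\lambda\ge0$. Extend the source by zero after time $T$ and take the Laplace transform. The Paley--Wiener and Plancherel theorems give
\begin{equation}\label{frozen}
\nn{\gamma\zeta}\le K\nn{\mathcal P_0\zeta}.
\end{equation}

Take a smooth dyadic partition $\sum_N\chi_N(D)^2=1$, with $N\in\{\beta,2\beta,4\beta,\dots\}$ and $\chi_N$ supported in $[N/2,2N]$. Put $\zeta^N=\chi_N(D)\zeta$. Choose $\vartheta\in C_c^\infty(\R)$ and a trigonometric polynomial $\theta$ of degree at most $N^{1/3}$, both of unit $L^2$-norm, such that
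\[
\|t\vartheta\|_{L^2}+\|\mathrm{dist}(x,0)\,\theta\|_{L^2}\lesssim N^{-1/3},\qquad \|\vartheta'\|_{L^2}\lesssim N^{1/3}.
\]
For $\theta$ one can take Fourier coefficients proportional to $\chi(jN^{-1/3})$, with $\chi$ a fixed bump function. With $\Theta=\vartheta(t-t_0)\theta(x-x_0)$, we have
\[
\mathcal P_0(\Theta\zeta^N)=\Theta\,\mathcal P\zeta^N+\Theta_t\zeta^N+[\gamma,\Theta]\zeta^N+\cA_0[\dd,\Theta]\zeta^N+\Theta(\cA_0-\cA)\dd\zeta^N .
\]
On the spectrum of $\Theta\zeta^N$ we have $D\sim N$. Apply \eqref{frozen} to this function and take the $L^2$-norm in $(t_0,x_0)\in\R\times\T$. The commutators are estimated by Parseval's identity in $x_0$ and $x$: under a frequency shift $|j|\le N^{1/3}$, the symbol of $\gamma$ changes by $O(\beta)$ and that of $\dd$ by $O(N^{1/3})$. The last term is $O(N^{-1/3}\cdot N)$, by the Lipschitz bound. We obtain
\[
\beta N^{2/3}\nn{\zeta^N}\lesssim\nn{\mathcal P\zeta^N}+(N^{2/3}+\beta)\nn{\zeta^N}+N^{1/3}\nn{y\zeta^N}.
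\]
The middle term on the right is absorbed, since $N\ge\beta$ is large.

Next, $\mathcal P\zeta^N=\chi_N(D)\mathcal P\zeta+[\cA-y,\chi_N(D)]\dd\zeta$. The commutator has norm $O(\nn\zeta)$, because $|\chi_N(D(k))-\chi_N(D(l))|\,|l|\lesssim\langle k-l\rangle^2$. We divide by $(\beta N^{2/3})^{1/2}$, square, and sum over $N$. The commutators contribute $O(\beta^{-5/3}\nn\zeta^2)$, which is absorbed.
\end{proof}

\subsection{A Volterra estimate for the wall layer}\label{sec:wall}

The next lemma is the weighted form of the second Volterra inequality in Section~\ref{sec:idea}. The flux carried by a wall layer is smaller than its slip velocity by half a time integration, that is, by a factor $\gamma^{-1/2}$. No boundary condition is assumed, so the pressure never enters.

\begin{lemma}\label{lem:wall}
Let $\mathcal Lw=0$ for $y>0$ and $w|_{t=0}=0$, with $w\in L^\infty_{\tau'}$ and $w_y\in L^2_{\tau'}$ for some $\tau'>\tau$. Put
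\[
M:=\int_0^\infty w\,dy,\qquad \Psi(y):=\int_y^\infty(\xi-y)w(\xi)\,d\xi,\qquad W:=\nn{\gamma^{5/4}\tilde\Psi}+\nn{\gamma^{3/4}\tilde\Psi_y}.
\]
Then $\nn{\gamma\tilde\Psi|_{y=0}}\lesssim W\lesssim\nn{\gamma^{1/2}\tilde M}$.
\end{lemma}

\begin{proof}
The first inequality follows from $|\Psi_k(0)|^2\le2\|\Psi_k\|_{L^2}\|\Psi_k'\|_{L^2}$. For the second one, set
\[
W_*:=\nn{\gamma^{7/4}y^3m\tilde w}+\nn{\gamma^{5/4}y^3m\tilde w_y}.
\]
Integrating the equation twice from infinity, we find
\[
\Psi_t+u\,\dd\Psi-\Psi_{yy}=-E,\qquad \Psi_y|_{y=0}=-M,
\]
where
\[
E(y)=\int_y^\infty\Big[(\xi-y)\big(u(\xi)-u(y)\big)(\dd w)(\xi)+\big((\xi-y)u_x(\xi)-v(\xi)\big)w(\xi)\Big]d\xi .
\]
Both kernels are $O(\xi^2)$. Hardy's inequality $\|\int_y^\infty\xi^2|h|\,d\xi\|_{L^2}\le2\|y^3h\|_{L^2}$, Lemma~\ref{lem:comm} and \eqref{sizes} give $\nn{\gamma^{1/4}\tilde E}\lesssim\beta^{-3/2}W_*$. We apply $\Lambda$, test with $\gamma^{3/2}\tilde\Psi$ and use \eqref{transport}:
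\begin{equation}\label{W1}
W^2\lesssim\nn{\gamma^{1/2}\tilde M}\,W+\beta^{-1}W^2+\beta^{-3/2}W_*W .
\end{equation}

Next we test the equation for $\tilde w$ with $\gamma^{5/2}y^6m^2\tilde w$. There is no boundary term. The computation in Lemma~\ref{lem:energy} applies, with one additional term, in which $\partial_y$ falls on $y^6$. Since $y^2m\lesssim y^2+y^3m$, it gives for large $\beta$
\begin{equation}\label{W2}
W_*^2\lesssim\nn{\gamma^{5/4}y^2m\tilde w}^2\lesssim\nn{\gamma^{5/4}y^2\tilde w}^2+\beta^{-1}W_*^2 .
\end{equation}
On each Fourier mode, an integration by parts with $w=\Psi_{yy}$ and Hardy's inequality give
\[
\|y^2w\|^2\le\|y\Psi_y\|\big(\|y^3w_y\|+4\|y^2w\|\big),\qquad
\|y\Psi_y\|^2\le\|\Psi_y\|\,\|y^2\Psi_y\|\lesssim\|\Psi_y\|\,\|y^3w\| .
\]
Hence $\nn{\gamma^{5/4}y\tilde\Psi_y}^2\lesssim WW_*$ and $\nn{\gamma^{5/4}y^2\tilde w}^2\lesssim(WW_*)^{1/2}W_*+WW_*$. Then \eqref{W2} yields $W_*\lesssim W$, and \eqref{W1} concludes the proof.
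\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}\label{sec:close}

Take $\tau=(\rho_1+\rho_2)/2$. By Lemma~\ref{lem:energy}, we may define the bulk vorticity $z$ by
\[
\mathcal Lz=\Omega_y\,\dd\Phi-\Omega_x\Phi_y+F,\qquad z_y|_{y=0}=0,\qquad z|_{t=0}=0 .
\]
Then $w:=g-z$ satisfies the assumptions of Lemma~\ref{lem:wall}, with $M=A-\int_0^\infty z\,dy$. We set
\begin{gather*}
X:=\nn{\gamma^{1/2}\tilde z}_\sH+\nn{\gamma^{1/2}\tilde A},\qquad \mathcal F:=\nn{m\tilde F}+\nn{\tilde G},\\
Y:=\nn{m\tilde z}+\nn{\gamma^{-1/2}m\tilde z_y},\qquad Z:=\nn{\tilde z_y}_\sH+\nn{\gamma^{-1/2}\tilde z_{yy}}_\sH .
\end{gather*}
These quantities are finite because $\tau<\rho_2$. Our aim is to prove $X\lesssim\mathcal F$.

\smallskip\noindent\emph{Step 1: the effect of the wall.}
Lemma~\ref{lem:wall} gives $W\lesssim X$. Since $\cK w=\Psi|_{y=0}-\Psi$, we can write
\begin{equation}\label{zeq}
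\mathcal Lz=Q+R_w+F,
\end{equation}
where
\[
Q:=\Omega_y\,\dd(yA-\cK z),\qquad
R_w:=\Omega_y\,\dd(\Psi-\Psi|_{y=0})-\Omega_x\Big(A-\int_y^\infty z+\Psi_y\Big).
\]
The operators $\cK$ and $\int_y^\infty$ map $\sH$ into $L^\infty$. By Lemmas~\ref{lem:comm} and~\ref{lem:wall} and by \eqref{sizes},
\begin{equation}\label{QR}
\nn{\gamma^{-1}m\tilde Q}+\nn{\gamma^{-1}\tilde Q_y}_\sH\lesssim\beta^{-3/2}X,\qquad
\nn{\gamma^{-1/2}m\tilde R_w}+\nn{\gamma^{-1/2}\dd\tilde\Psi|_{y=0}}\lesssim\beta^{-1}X .
\end{equation}

\smallskip\noindent\emph{Step 2: viscosity in the bulk.}
Lemma~\ref{lem:energy} with $s=-1/2$ and \eqref{QR} give
\begin{equation}\label{Y}
Y\lesssim\beta^{-1}X+\mathcal F,\qquad \nn{\gamma^{-1/2}\Lambda(vz_y)}_\sH\lesssim Y .
\end{equation}
Next, apply $\Lambda$ to \eqref{zeq} and test with $-\gamma^{-1}\partial_y(\jy^6\tilde z_y)$. We integrate by parts in the terms $z_t$, $u\,\dd z$ and $Q$; there are no boundary terms, as $z_y|_{y=0}=0$. We have $\partial_y(u\,\dd z)=u\,\dd z_y+u_y\,\dd z$. The first part contributes $O(\beta^{-1}Z^2)$ by \eqref{transport}. The second part and $Q_y$ contribute $O(\beta^{-3/2}XZ)$. The derivative of the weight in the diffusion term costs $O(\beta^{-1/2}Z^2)$. The terms $R_w$, $vz_y$ and $F$ are estimated directly, by \eqref{QR} and \eqref{Y}. Thus
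\begin{equation}\label{Z}
Z\lesssim\beta^{-1}X+\mathcal F .
\end{equation}
This is the weighted form of the first Volterra bound in Section~\ref{sec:idea}.

Call a term $R$, with values in $\sH$ or in $\mathbb C$, \emph{negligible} if $\nn{\gamma^{-1/2}R}\lesssim\beta^{-1/2}X+\mathcal F$ in the corresponding norm. By \eqref{sizes}, this includes every term with $\nn{D^{-1/3}R}\lesssim\nn{D^{1/3}(\tilde z,\tilde A)}$. In particular it includes terms of order zero, and the commutators of $\Lambda$ with first-order terms. Put $b:=y\Omega_y$. Equations \eqref{zeq} and \eqref{Aeq}, together with \eqref{QR}--\eqref{Z}, then become
\begin{align}
(\partial_t+\gamma)\tilde z+\cA\,\dd\tilde z-b\,\dd\tilde A&=R_1,\label{sys1}\\
(\partial_t+\gamma+\cM_\varepsilon)\tilde A+\bar A\,\dd\tilde A+\dd\int_0^\infty y\tilde z\,dy&=R_2,\label{sys2}
\end{align}
with $R_1$ and $R_2$ negligible.

\smallskip\noindent\emph{Step 3: decoupling the displacement.}
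Let $S$ be the multiplier with symbol $ik/\mu(k)$ for $|k|>\beta$, and $0$ otherwise. By \eqref{mu}, $|S|\lesssim D^{-1}$. Moreover $\dd_0:=\dd-S\cM_\varepsilon$ is the restriction of $\dd$ to the frequencies $|k|\le\beta$, so $|\dd_0|\le\beta^{-2/3}\gamma$. Define
\[
\zeta:=\tilde z+b\,S\tilde A,\qquad \alpha:=\tilde A+S\int_0^\infty y\tilde z\,dy .
\]
For large $\beta$, Lemma~\ref{lem:comm} gives $X\lesssim\nn{\gamma^{1/2}\zeta}_\sH+\nn{\gamma^{1/2}\alpha}$. From \eqref{sys1} and \eqref{sys2} we compute
\begin{align*}
\mathcal P\zeta={}&R_1+b\,\dd_0\tilde A+b_tS\tilde A+[\gamma,b]S\tilde A+\cA\,\dd(bS\tilde A)
+bS\Big(R_2-\bar A\,\dd\tilde A-\dd\int_0^\infty y\tilde z\,dy\Big),\\
(\partial_t+\gamma+\cM_\varepsilon+\bar A\,\dd)\alpha={}&R_2+(\bar A\,\dd S-\dd_0)\int_0^\infty y\tilde z\,dy
+S\int_0^\infty y\big(R_1-\cA\,\dd\tilde z+b\,\dd\tilde A\big)\,dy .
\end{align*}
Both right-hand sides are negligible. Indeed, each remaining first-order term is composed with $S$, the function $yb$ lies in $\sH$, and $h\mapsto\int_0^\infty y\,\cA h\,dy$ is bounded on $\sH$. Observe that $\cM_\varepsilon$ was never commuted with a variable coefficient.

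We test the second equation with $\alpha$ and use $\re\mu\ge0$ and the boundedness of $[\dd,\bar A]$. This gives $\nn{\gamma^{1/2}\alpha}\lesssim\beta^{-1/2}X+\mathcal F$. To the first equation we apply Lemma~\ref{lem:freeze}, noting that $\nn{y\zeta}_\sH\lesssim Y+X$. This gives the same bound for $\nn{\gamma^{1/2}\zeta}_\sH$. Hence
\[
X\lesssim\beta^{-1/2}X+\mathcal F ,
\]
and $X\lesssim\mathcal F$ once $\beta$ is fixed large enough, depending only on $K$ and $\mu$.

\smallskip\noindent\emph{Step 4: conclusion.}
By \eqref{QR}, the source $Q+R_w+F$ and the boundary datum $\cM_\varepsilon A+G$ in \eqref{lin} are now bounded by $C\mathcal F$ at the radius $\tau$, up to fixed powers of $D$. We apply Lemma~\ref{lem:energy} with $s=0$ to $g$ at the radius $(\rho_1+\tau)/2$. The two remaining gaps in the radius absorb these powers and the polynomial weights in $\|\cdot\|_{\rho_1}$. This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{main}.\qed

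\section{Conclusion and remarks on separated flows}\label{sec:conclusion}

We finally check that Theorem~\ref{main} reaches the separated regime.

\begin{prop}\label{prop:examples}
\begin{enumerate}
\item[(a)] Every profile with $U''>0$ on $[0,\infty)$ is admissible, and so is every profile with $U''<0$ on $[0,\infty)$.
\item[(b)] There are data satisfying the hypotheses of Theorem~\ref{main} for which $\partial_yu_{\rm in}(\cdot,0)$ takes both signs.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Conditions (i) and (ii) are immediate. Suppose that $P_U(c)=0$ with $\im c>0$. Then $\phi=(U-c)\int_0^y(U-c)^{-2}$ is bounded, solves \eqref{rayleigh} with $f=0$, and satisfies $\phi(0)=\phi'(\infty)=0$. The imaginary part of \eqref{rayid} on $\R_+$ forces $\phi''=0$, hence $\phi=0$, which is false.

Now let $c$ be real and not a critical value. If $c<\min U$, the integral in \eqref{P} is positive and $c\neq0$. If $c=0$, \eqref{Pformula} gives $P_U(0)=-1/U'(0)$. In the remaining cases, \eqref{Pformula} and Plemelj's formula give
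\[
\im P_U(c)=-\pi c\sum_{U(y)=c}\frac{U''(y)}{|U'(y)|^3}\neq0 .
\]

(b) Let $A=-2+\cos x$. By \eqref{mu}, $\cM A$ is a non-zero sinusoid. Using Gevrey cut-offs, choose $\lambda:\T\to[1/2,3/2]$ such that $\lambda-1$ takes both signs and $\cM A>0$ on $\{\lambda\ge1\}$. Choose also $s:\T\to(0,\infty)$ with $s=\cM A$ near $\{\lambda\ge1\}$.

Let $e_1,e_2\in C_c^\infty(0,\infty)$ be non-negative, with mass $1$ and means $1/2$ and $7$. Let $e_0$ be a narrow Gaussian with $e_0(0)=1$. Since $-A/\lambda\in[2/3,6]$, there are positive Gevrey functions $a_1(x),a_2(x)$ such that
\[
\Omega:=-\int_y^\infty\big(se_0+a_1e_1+a_2e_2\big)
\qquad\text{satisfies}\qquad
\Omega|_{y=0}=-\lambda,\quad \int_0^\infty\Omega\,dy=A .
\]
All the corresponding profiles are strictly convex, and their wall shear is $1-\lambda$.

It remains to enforce \eqref{compat}. For $j=1,3$, let $\chi_j\in C_c^\infty([0,1))$ equal $y^j/j!$ near $0$, with $\int\chi_j=\int y\chi_j=0$. For small $\eta>0$, put
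\[
\Omega_{\rm in}:=\Omega+\eta\,c_1(x)\chi_1(y/\eta)+\eta^3c_3(x)\chi_3(y/\eta),\qquad c_1:=\cM A-s .
\]
The correction changes neither $\Omega|_{y=0}$, nor $A$, nor $\int y\Omega\,dy$, and the first condition in \eqref{compat} now holds. Given this, the second condition reads
\[
\big(\partial_y^3\Omega_{\rm in}-(1+\Omega_{\rm in})\partial_x\Omega_{\rm in}\big)\big|_{y=0}=-\cM\Big(\cM A+AA_x+\partial_x\int_0^\infty y\,\Omega\,dy\Big).
\]
It determines $c_3$, independently of $\eta$.

Where $c_1=0$, the corrected profile is still strictly convex for small $\eta$, hence admissible. On the support of $c_1$, the original profiles $U$ are uniformly monotone. There the corrected profiles $V$ converge to $U$ in $C^1$, and $VV''/V'^3$ changes by $O(\eta^{1/2})$ in $H^1$. By \eqref{Pformula} with $\chi=1$, we get $P_V\to P_U$ uniformly in $c$ and $x$. So these profiles are admissible for small $\eta$ as well.
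\end{proof}

Some questions remain. We do not claim that the index $3/2$ is optimal. It is the threshold at which both Volterra kernels can be treated as perturbations, and a larger class would require a finer study of the wall layer, especially near the separation point. We have also left out marginal profiles, for which $P_U$ vanishes on the real axis, and profiles that violate (i) or (ii). Admissibility enters the proof only through \eqref{kreiss}. The theorem therefore extends to any data for which that bound holds uniformly in a neighbourhood of the initial profiles.

\end{document}
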